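\documentclass[12pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{times}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ga}{\Gamma}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}

\begin{document}

\title{The Inverse Problem for Rotation Numbers of\\ Simple Closed Tracks in Bicycle Dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}
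\maketitle

\begin{abstract}
Let $\rho_\Ga(R)$ be the rotation number of a bicycle of length $R$ whose front wheel follows a closed track $\Ga$, and let $\Delta_\Ga(R)$ be half the trace of its monodromy. We determine, up to uniform approximation, all the functions that arise from simple closed tracks. For tracks enclosing area $\A$, the uniform limits of $\rho_\Ga$ are exactly the continuous functions $f$ that vanish at infinity and satisfy $\min\{1,\A/(2\pi R^2)\}\le f(R)\le1$. Likewise, $\Delta_\Ga$ approximates every continuous function that tends to $1$ at infinity and lies below $\cos\min\{\pi,\A/(2R^2)\}$. Star-shaped tracks are known to have a single plateau. In contrast, the monodromy of a real-analytic Jordan curve can pass between hyperbolic and elliptic any number of times, near any prescribed lengths, and the enclosed area puts no restriction on the length of a closed rear track. The proofs use spiral corridors to control the monodromy for a continuum of bicycle lengths at once.
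\end{abstract}

\section{Introduction}

A bicycle of length $R$ in the plane consists of a front wheel $\Ga(t)$ and a rear wheel $\gamma(t)$ such that
\begin{equation}\label{bike}
|\Ga(t)-\gamma(t)|=R,\qquad \gamma'(t)\ \text{is a multiple of}\ \Ga(t)-\gamma(t).
\end{equation}
If the front track is closed, one lap induces a map of the circle of directions of the frame. Foote \cite{F98} showed that this \emph{monodromy} is a M\"obius transformation, so it is hyperbolic, parabolic or elliptic unless it is the identity. Its geometry has been studied by Levi--Tabachnikov \cite{LT09}, Foote--Levi--Tabachnikov \cite{FLT13}, Bor--Levi--Perline--Tabachnikov \cite{BLPT20} and Bor--Hern\'andez-Lamoneda--Tabachnikov \cite{BHT24}.

Li, Wei, Zhang and Zhou \cite{LWZZ} describe the dependence of the monodromy on $R$ through the \emph{rotation number function} $\rho_\Ga(R)$. They prove that its plateaus lie at integer heights, and that for a star-shaped track there is one plateau, followed by strict decrease. For such tracks the end $\underline R(\Ga)$ of the first plateau coincides with the beginning $\overline R(\Ga)$ of the final monotone stretch, and the monodromy changes type once. This settled a conjecture made for convex tracks in \cite{BHT24}. They go on to ask which curves have only one plateau.

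Behind that question lies an inverse problem: \emph{what can $\rho_\Ga$ be when $\Ga$ is an arbitrary simple closed curve?} Simplicity is a real constraint. If $\Ga$ is simple, runs counterclockwise and encloses area $\A$, then, as we shall see,
\begin{equation}\label{bounds}
\min\Big\{1,\frac{\A}{2\pi R^2}\Big\}\le\rho_\Ga(R)\le1\qquad\text{for all }R>0 .
\end{equation}
One might expect more rigidity than this, such as monotonicity in $R$, a bound on the number of plateaus, or an isoperimetric inequality that makes large tracks strongly hyperbolic. We prove that none of these holds. In fact \eqref{bounds} and the decay of $\rho_\Ga$ at infinity are the only restrictions that survive uniform limits. We prove the corresponding statement for the half-trace $\Delta_\Ga(R)$ as well, which in the hyperbolic range carries more information than $\rho_\Ga(R)$.

At a single length, \eqref{bounds} is an area criterion of the kind proposed by Menzin, with $2\pi$ in place of the constant $\pi$ that holds for convex tracks \cite{LT09}. Our subject is what the type of the monodromy at one length does not show: the independence of its values at different lengths, and its freedom inside the hyperbolic range. The results are the following.
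\begin{itemize}
\item Every continuous function that tends to $1$ at infinity and lies below $\cos\min\{\pi,\A/(2R^2)\}$ is a limit of the half-traces of real-analytic Jordan curves of area $\A$, and no other function is ({\bf Theorem \ref{trace}}).
\item The uniform closure of the rotation number functions of Jordan curves of area $\A$ consists of all continuous functions that satisfy \eqref{bounds} and vanish at infinity ({\bf Theorem \ref{rot}}).
\item Any finite pattern of plateaus occurs, with endpoints as close as desired to prescribed ones ({\bf Corollary \ref{plateaus}}). The signed length of a closed rear track is not restricted by the enclosed area ({\bf Corollary \ref{rear}}).
\end{itemize}

Our curves bound $k$ small squares, one in each of $k$ congruent sectors, joined to the origin by very thin corridors. The squares supply the area and the corridors supply the dependence on $R$. Winding a corridor around a larger region conjugates the contribution of its square by a power of the monodromy of that region. The main step is to produce auxiliary regions, called \emph{needles}, that are arbitrarily thin and whose monodromy approximates a parabolic map of arbitrarily prescribed strength, as a function of $R$.

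Two ideas come from earlier work. The proof of \eqref{bounds} applies to a general nested family of curves the positivity argument that \cite[\S4]{LWZZ} applies to the dilates of a star-shaped curve. The use of Dehn twists to approximate twist flows is due to Goldman \cite{G97}. It has been developed for the elliptic representations of Deroin and Tholozan \cite{DT19} in \cite{M22,BFM25}. Those theorems concern one representation at a time, whereas we need uniform control over an interval of lengths, so we construct the twists directly.

\section{Rotation number and monodromy maps}

\subsection{The bicycle equations}

Put $\la=1/R$, $\Ga=(\Ga_1,\Ga_2)$ and $\gamma=\Ga+R(\cos\vartheta,\sin\vartheta)$. Then \eqref{bike} becomes
\begin{equation}\label{angle}
\vartheta'=\la(\Ga_1'\sin\vartheta-\Ga_2'\cos\vartheta).
\end{equation}
This is the action on the unit circle of a linear system in $SU(1,1)$; see \cite{F98} or \cite[\S2]{LWZZ}. We move it to the upper half-plane by the Cayley map that sends $0$ to $i$ and $i$ to $\infty$. With
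\[
H=\frac12\mat100{-1},\quad K=\frac12\mat0110,\quad J=\frac12\mat01{-1}0,\quad E=\mat0100,
\]
the system is
\begin{equation}\label{linear}
M'=-\la A(\Ga')M,\qquad A(v)=v_1K+v_2H,\qquad M(0)=\mathrm{Id}.
\end{equation}
Here $[H,K]=J$, $[J,K]=H$ and $[J,H]=-K$. The final value of $M$ along a path is its \emph{transport}. If a path is followed by a second one, the transport of the second multiplies on the left. Translating a path does not change its transport. Rotating it by $\psi$ conjugates the transport by $e^{\psi J}$, and reflecting it in the $y$-axis conjugates the transport by $\operatorname{diag}(1,-1)$.

We regard a traceless matrix as the vector field by which it acts on the upper half-plane. Thus $H$ is the field $z$ and $J$ is the field $(1+z^2)/2$. For $z=x+iy$ with $y>0$ let
\begin{equation}\label{ell}
j_z=\frac1{2y}\mat{-x}{|z|^2}{-1}{x},\qquad
e^{\theta j_z}=\cos\frac\theta2\,\mathrm{Id}+2\sin\frac\theta2\,j_z .
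\end{equation}
The $j_z$ are the conjugates of $J=j_i$ in $SL_2(\R)$. They are positive vector fields on the boundary circle, and
\begin{equation}\label{cosh}
-2\tr(j_zj_{z'})=\cosh\operatorname{dist}(z,z')\ge1 .
\end{equation}
The map $e^{\theta j_z}$ fixes $z$ with derivative $e^{i\theta}$. We call $\theta$ its \emph{angle} and $z$ its \emph{centre}. The matrices \eqref{ell} with $0<\theta<2\pi$ are exactly the elements of $SL_2(\R)$ with $|\tr|<2$ and negative lower left entry. We also write
\[
p_m=\mathrm{Id}+mE,\qquad T_L=e^{\la LH},
\]
for the maps $z\mapsto z+m$ and $z\mapsto e^{\la L}z$.

The transport around the rectangle $[0,h]\times[0,\delta]$, counterclockwise from the origin, is
$q_{h,\delta}=e^{\la\delta H}e^{\la hK}e^{-\la\delta H}e^{-\la hK}$. For bounded $\la$ this gives, as $\delta\to0$,
\begin{align}
q_{\delta,\delta}&=\exp\big(\la^2\delta^2(J+O(\la\delta))\big),\label{square}\\
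q_{h,\delta}&=\mathrm{Id}+\delta(\alpha J-\alpha_1H)+O(\delta^2),\label{rect}
\end{align}
where $\alpha=\la\sinh\la h$ and $\alpha_1=\la(\cosh\la h-1)$.

\subsection{The rotation number function of a simple track}

For a closed track $\Ga$, let $\rho_\Ga(R)$ be the mean number of turns per lap of a solution of \eqref{angle}, not reduced modulo $\Z$. Let $\Delta_\Ga(R)$ be half the trace of the transport. If $\rho_\Ga\notin\Z$, the transport is conjugate to $e^{2\pi\rho_\Ga J}$. If $\rho_\Ga\in\Z$, then $(-1)^{\rho_\Ga}\Delta_\Ga\ge1$. As $R\to\infty$, $\rho_\Ga\to0$ and $\Delta_\Ga\to1$.

A \emph{Jordan track} is a regular simple closed $C^2$ curve, oriented counterclockwise.

\begin{prop}\label{necessary}
A Jordan track $\Ga$ of area $\A$ satisfies \eqref{bounds}. Consequently
\begin{equation}\label{rhoDelta}
\rho_\Ga=\frac1\pi\arccos\max\{\Delta_\Ga,-1\},\qquad
\Delta_\Ga(R)\le\cos\min\Big\{\pi,\frac{\A}{2R^2}\Big\}.
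\end{equation}
\end{prop}

\begin{proof}
By $C^1$ approximation we may assume that $\Ga$ is smooth. By the smooth Schoenflies theorem and the disc theorem \cite[Ch.~8]{H76}, some diffeomorphism of the plane, equal to the identity outside a compact set, takes the unit circle to $\Ga$. Write it in polar coordinates as $\Phi(r,t)$, and let $\A(r)$ be the area enclosed by the curve $\Phi(r,\cdot)$.

Fix $\la>0$. Let $U(r,t)$ be the transport along $\Phi(\cdot,0)$ from $0$ to $r$ and then along $\Phi(r,\cdot)$ from $0$ to $t$. Put $g(r)=U(r,0)^{-1}U(r,2\pi)$. The quantity $Y=U^{-1}(\partial_rU+\la A(\partial_r\Phi)U)$ vanishes at $t=0$ and equals $g^{-1}g'$ at $t=2\pi$. By \eqref{linear}, $\partial_tY=\la^2U^{-1}[A(\partial_t\Phi),A(\partial_r\Phi)]U$. Hence
\begin{equation}\label{variation}
g^{-1}g'=\la^2\int_0^{2\pi}\det(\partial_r\Phi,\partial_t\Phi)\,U^{-1}JU\,dt .
\end{equation}
For $r>0$ this is a positive vector field on the boundary circle. So the lift of $g(r)$ to the line, starting from the identity at $r=0$, increases strictly with $r$ at every point. Its rotation number $\rho(r)$ is that of the track $\Phi(r,\cdot)$. It is therefore continuous, nondecreasing, and positive for $r>0$. For large $r$ the track is a circle of radius greater than $R$, whose rotation number is $1$. Thus $0<\rho(r)\le1$.

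While $\rho(r)<1$ we have $g=e^{\theta j_z}$ with $\theta=2\pi\rho$. Differentiating the trace and using \eqref{ell}, \eqref{cosh} and \eqref{variation} gives
\[
\theta'=-2\tr(j_z\,g^{-1}g')\ge\la^2\A'(r).
\]
So either $\rho(1)=1$ or $2\pi\rho(1)\ge\la^2\A$. This is \eqref{bounds}, and \eqref{rhoDelta} follows.
\end{proof}

\section{Stalked domains and needles}

Fix $\La>0$ and put $I=[0,\La]$. From now on transports are functions of $\la\in I$, and closeness of such functions means uniform closeness on $I$. By Lemma \ref{cont}, transports converge when the paths converge uniformly with bounded lengths. We use this without further comment.

\subsection{Joining and twisting}

\begin{defn}
A \emph{stalked domain} consists of a closed disc $D$ bounded by a simple polygon and a simple polygonal arc, the \emph{stalk}, that runs from a point called the \emph{root} to $\partial D$ and meets $D$ only at its end. Its \emph{contour} runs along the stalk, once counterclockwise around $\partial D$, and back along the stalk. Its \emph{holonomy} is the transport along the contour.

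Let $V$ be an open set with the origin on its boundary. A stalked domain \emph{lies in $V$} if its root is the origin and all its other points are in $V$. Let $\cH(V)$ be the closure in $C(I,SL_2(\R))$ of the holonomies of stalked domains in $V$. Let $\cH_\sigma(V)$ be the closure of those whose disc has area $\sigma$.
\end{defn}

\begin{lem}\label{surgery}
Let $L_0,\dots,L_n$ be stalked domains in $\{y>0\}$ that meet only at the origin, numbered from left to right as their stalks leave it. Let $g_j$ be their holonomies and put $u_j=g_0g_1\cdots g_j$. Given $\eps>0$ and integers $N_1,\dots,N_n$, there are stalked domains $L'$ and $L''$ in the $\eps$-neighbourhood of $\bigcup L_j$ such that:
\begin{enumerate}
\item the holonomy of $L'$ is within $\eps$ of $u_n$;
\item $L''$ has the same disc as $L_0$, and its holonomy is within $\eps$ of $Wg_0W^{-1}$, where $W=u_n^{N_n}\cdots u_1^{N_1}$.
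\end{enumerate}
In both cases the root is directly below the origin and is strictly lower than every other point of the stalked domain.
\end{lem}

\begin{proof}
Let $e$ be a short vertical segment from a point below the origin up to the origin. The set $L_0\cup\dots\cup L_j$ is a contractible polyhedron, so a thin regular neighbourhood $D_j$ of it is a polygonal disc. Choose these discs so that $D_j\subset\operatorname{int}D_{j+1}$, so that each $\partial D_j$ crosses $e$ once, and so that they stay above the lower end of $e$. As $D_j$ shrinks, its boundary, read counterclockwise from $e$, converges with bounded length to the contours of $L_j,\dots,L_0$ taken in that order. Its transport therefore tends to $u_j$. For $L'$ take $D_n$, with the part of $e$ outside it as the stalk.

For $L''$ choose thin disjoint collars of $\partial D_1,\dots,\partial D_n$. In the $j$th collar replace $e$ by a simple spiral that makes $-N_j$ counterclockwise turns. The resulting arc, followed by the stalk of $L_0$, is a simple arc that meets the disc of $L_0$ only at its end. The transport along the added arc tends to $u_1^{-N_1}\cdots u_n^{-N_n}=W^{-1}$ as the collars, the neighbourhoods and $e$ shrink. So the new holonomy tends to $Wg_0W^{-1}$.
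\end{proof}

In the second construction $L_1,\dots,L_n$ only guide the new stalk. They are not part of $L''$ and add nothing to its area.

Let $S_w=\{|x|<w,\ y>0\}$, where $0<w\le1$. We have three rules.
\begin{itemize}
\item[(S1)] If $g\in\cH(S_w)$ and $L\ge0$, then $T_LgT_L^{-1}\in\cH(S_w)$.
\item[(S2)] If $g\in\cH(S_w)$, $0<h<w$, $\delta>0$ and $N\in\Z$, then $u^N\hat gu^{-N}\in\cH(S_w)$, where $\hat g=T_\delta gT_\delta^{-1}$ and $u=\hat g\,q_{h,\delta}$.
\item[(S3)] If $g_1,\dots,g_n\in\cH(S_w)$ and $nw\le1$, then $g_1\cdots g_n$ is within $Cw$ of $\cH(S_{nw})$. The constant $C$ depends only on $n$, $\La$ and a bound for the $g_j$.
\end{itemize}
By continuity it is enough to check these for actual stalked domains. For (S1), translate upward by $L$ and extend the stalk vertically to the origin. For (S2), do this with $L=\delta$. Place a slightly shrunken copy of $[0,h]\times[0,\delta]$ to the right of the new segment, with a short stalk, and apply Lemma \ref{surgery}(2). Then translate the new root to the origin. For (S3), translate the domains into $n$ adjacent half-strips starting at height $w$, join their roots to the origin by segments, and apply Lemma \ref{surgery}(1).

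\subsection{Needles of prescribed strength}

Call $m:I\to[0,\infty)$ \emph{admissible} if it is continuous and vanishes near $0$. Our aim is to show that $p_m\in\cH(S_w)$ for all admissible $m$ and all $w$. We first construct functions $m$ for which $\la^2m$ is nearly a step function.

\begin{lem}\label{step}
Let $0<\la_0<\La$, $s>0$, $0<w\le1$ and $0<\eps<\la_0/2$. There are $g\in\cH(S_w)$ and a continuous $m\ge0$ such that $g$ is within $\eps$ of $p_m$ and
\[
\la^2m\le s^{-1}+\eps\ \text{ on }I,\qquad
m\le\eps\ \text{ on }[0,\la_0-\eps],\qquad
|\la^2m-s^{-1}|\le\eps\ \text{ for }\la\ge\la_0+\eps .
\]
\end{lem}

\begin{proof}
Choose a large integer $N$ and put $h=\tau=\sqrt s/N<w$. With $\alpha$ as in \eqref{rect}, the function
\[
s_N(\la)=\frac{N^2\alpha}{\la^2}\int_0^\tau e^{-2\la t}\,dt
\]
tends to $s$ uniformly as $N\to\infty$. Fix $N$ so that $|1/s_N-1/s|<\eps/2$.

Take a square of area $\sigma$ in $S_w$ with a stalk of length $O(\sqrt\sigma)$. Below, $o(1)$ and $O(\sigma)$ refer to $\sigma\to0$ and are uniform in $\la\in(0,\La]$ and $L\ge0$. By \eqref{square}, its holonomy has angle $\theta=\sigma\la^2(1+o(1))$ and centre $i(1+o(1))$. Apply (S1). In the coordinate $\zeta=-1/z$ the centre becomes $\zeta_0=ie^{-\la L}(1+o(1))$.

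Now apply (S2) alternately with the exponents $N$ and $-N$. These operations are conjugations, so they keep $\theta$ fixed. They move the centre $z$ to $u^{\pm N}(e^{\la\delta}z)$. Let $X=\alpha J-\alpha_1H$. Since $\hat g$ has derivative $e^{i\theta}$ at its centre, \eqref{rect} shows that the two displacements are, up to $O(\delta^2)$,
\[
\delta\Big(\la z+X(z)\sum_{l=1}^Ne^{il\theta}\Big)
\qquad\text{and}\qquad
\delta\Big(\la z-X(z)\sum_{l=0}^{N-1}e^{-il\theta}\Big).
\]
Let $\delta\to0$ and use $\tau/\delta$ such pairs. By Lemma \ref{euler}, the class $\cH(S_w)$ contains the function $g$ with angle $\theta$ and centre $\zeta(\tau)$, where
\begin{equation}\label{riccati}
\dot\zeta=-2\la\zeta+B\Big(\frac\alpha2(1+\zeta^2)+\alpha_1\zeta\Big),\qquad\zeta(0)=\zeta_0,
\end{equation}
\[
B=\sum_{l=1}^Ne^{il\theta}-\sum_{l=0}^{N-1}e^{-il\theta}=iN^2\theta\,(1+O(\sigma)).
\]
This requires the solution to stay in the upper half-plane, which we now check.

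Since $B=O(\sigma)$, we have $|\zeta|\le2$ on $[0,\tau]$ for small $\sigma$. Then \eqref{riccati} reads $\dot\zeta=(-2\la+O(\sigma))\zeta+B\alpha/2$. Variation of constants gives
\[
\zeta(t)=i\Big(e^{-\la(L+2t)}+\frac{N^2\theta\alpha}2\int_0^te^{-2\la t'}dt'\Big)(1+o(1)).
\]
There is no cancellation, because both terms are positive multiples of $i$ up to factors $1+o(1)$. In particular $\zeta$ stays in the upper half-plane.

The final centre is $z=iy(1+o(1))$, where $1/y$ is the bracket above at $t=\tau$, and $y\ge1/2$. Let $m$ be the upper right entry of $g$. By \eqref{ell}, $g=p_m+O(\sigma)$ and $m=\frac12\theta y(1+o(1))$. Choose $L$ so that $L+2\tau=\la_0^{-1}\log(1/\sigma)$. Then
\[
\frac1{\la^2m}=\Big(\frac{2\sigma^{\la/\la_0-1}}{\la^4}+s_N(\la)\Big)(1+o(1)).
\]
The three assertions follow for small $\sigma$.
\end{proof}

Sums of steps are monotone. The next operation destroys monotonicity.

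\begin{lem}\label{atten}
Let $m\ge0$ be continuous with $p_m\in\cH(S_w)$, and let $s>0$. Then $p_{\tilde m}\in\cH(S_w)$ for $\tilde m=m\cos^2(s\la\sqrt m)$.
\end{lem}

\begin{proof}
Apply (S2) to $p_m$ with $h=\delta$ and $N=\lfloor\sqrt2\,s/\delta\rfloor$. Put $P=\operatorname{diag}(\delta^{1/2},\delta^{-1/2})$. By \eqref{square},
\[
PuP^{-1}=\mathrm{Id}+\delta Z+O(\delta^2),\qquad Z=\mat0m{-\la^2/2}0 .
\]
Hence $Q_\delta=Pu^NP^{-1}$ tends to $Q=e^{\sqrt2sZ}$, whose upper left entry is $Q_{11}=\cos(s\la\sqrt m)$. Since $PEP^{-1}=\delta E$,
\[
u^N\hat gu^{-N}=\mathrm{Id}+me^{\la\delta}\,\delta\,P^{-1}Q_\delta EQ_\delta^{-1}P
\ \longrightarrow\ \mathrm{Id}+mQ_{11}^2E .\qedhere
\]
\end{proof}

\begin{prop}[Needles]\label{needle}
For every admissible $m$ and every $w\in(0,1]$, we have $p_m\in\cH(S_w)$.
\end{prop}

\begin{proof}
Let $\cN$ be the set of admissible $m$ with $p_m\in\cH(S_w)$ for all $w$. It contains every admissible uniform limit of its elements. It is closed under addition by (S3), and under the operation of Lemma \ref{atten}.

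\emph{Step 1.} Let $G$ be admissible and nondecreasing. We show that $G/\la^2\in\cN$. Choose $0<\la_*<\La/2$ with $G=0$ on $[0,2\la_*]$. Choose a partition $2\la_*=\la_0<\dots<\la_n=\La$ whose increments $c_j=G(\la_{j+1})-G(\la_j)$ are less than a given $\eps_0$. For each $j$ with $c_j>0$, apply Lemma \ref{step} at $\la_j$ with $s^{-1}=c_j$ and with small $\eps$ and $w$. Let $m_j$ be the resulting functions. They are bounded independently of $\eps$ and $w$. Moreover
\[
\sum m_j\le n\eps\quad\text{on }[0,\la_*],\qquad
\Big|\la^2\sum m_j-G\Big|\le2\eps_0+O(n\eps)\quad\text{on }[\la_*,\La].
\]
Apply (S3), let $\eps,w\to0$, and then let $\eps_0\to0$. This gives $G/\la^2\in\cN$.

\emph{Step 2.} By Lemma \ref{atten}, $\phi_s(G)/\la^2\in\cN$, where $\phi_s(x)=x\cos^2(s\sqrt x)$. On $[0,\pi^2/(4s^2)]$ the function $\phi_s$ rises strictly from $0$ to a maximum and then falls strictly to $0$, because $r\cos r$ is strictly concave on $[0,\pi/2]$. The maximum is a constant multiple of $s^{-2}$. So every piecewise linear tent function supported in $(0,\infty)$ has the form $\phi_s(G)$: choose $s$ to match its height, and invert the two branches of $\phi_s$ to obtain a continuous nondecreasing $G$.

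Finally let $m$ be admissible. The piecewise linear interpolants of $\la^2m$ are sums of tents. For fine partitions they all vanish on a fixed neighbourhood of $0$, and they converge uniformly to $\la^2m$. Hence $m\in\cN$.
\end{proof}

\section{Realization by simple closed tracks}

Let $k\ge5$ and $\psi=2\pi/k$. Let $\Sigma$ be the open sector of directions between $\pi/2$ and $\pi/2+\psi$. We use needles along the two sides of $\Sigma$ to move the centre of a holonomy without changing its angle or the area of its disc.

\begin{lem}\label{sector}
Let $g\in\cH_\sigma(\Sigma)$, let $m$ and $m'$ be admissible, and let $N_1,N_2\in\Z$. Then $WgW^{-1}\in\cH_\sigma(\Sigma)$ for $W=(gp_{m+m'})^{N_2}(gp_m)^{N_1}$.
\end{lem}

\begin{proof}
Approximate $g$ by a stalked domain in $\Sigma$. By Proposition \ref{needle}, approximate $p_m$ and $p_{m'}$ by stalked domains in $S_w$. Translate the last two by $(w,w)$ and $(3w,w)$, and join their roots to the origin by segments. The three domains now satisfy the hypotheses of Lemma \ref{surgery}(2). The resulting $L''$ is within $O(w)$ of $\Sigma$, so a translation of length $O(w)$ along the bisector takes it into $\Sigma$. Join the origin to its root by a segment. This segment meets nothing else, since the root is the lowest point. The added segments change the holonomy by $O(w)$, and we let $w\to0$.
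\end{proof}

The sides of $\Sigma$ correspond to the boundary points $\infty$ and $e^{\psi J}(\infty)=-\cot(\psi/2)$. For the rest of the construction we write all matrices in the coordinate
\[
z\sin(\psi/2)+\cos(\psi/2),
\]
which we again call $z$. This change multiplies $m$ in $p_m$ by a positive constant, so Lemma \ref{sector} is unaffected. The two boundary points become $\infty$ and $0$, and the base point $i$ becomes $o=e^{i\psi/2}$. Reflection in the bisector of $\Sigma$ corresponds to $z\mapsto1/\bar z$. Reflecting a stalked domain and restoring its orientation shows that $\cH_\sigma(\Sigma)$ is invariant under
\begin{equation}\label{mirror}
\mat abcd\longmapsto\mat a{-c}{-b}d .
\end{equation}

We call $g=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in C(I,SL_2(\R))$ \emph{positive elliptic} if $|\tr g|<2$ and $c<0$ for all $\la>0$. Then also $b>0$ for $\la>0$, and $g$ is determined by its trace together with either its first column or its first row.

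\begin{lem}\label{slide}
Let $g\in\cH_\sigma(\Sigma)$ be positive elliptic, and let $r:I\to(0,\infty)$ be continuous and equal to $1$ near $0$. Then $\cH_\sigma(\Sigma)$ contains the function with the same trace as $g$ and with first column $r\cdot(a,c)$. The same holds with the first row $r\cdot(a,b)$ in place of the first column.
\end{lem}

\begin{proof}
The second statement follows from the first by \eqref{mirror}. Writing $r=\max\{r,1\}\cdot\min\{r,1\}$, we may assume that $r-1$ does not change sign. Let $r=1$ on $[0,\la']$, where $\la'>0$.

\emph{Step 1.} Let $m$ be admissible and suppose that $u=gp_m$ is elliptic on $[\la',\La]$. Let $u_0$ be the traceless part of $u$. We claim that conjugation by $e^{\pm\kappa u_0}$ takes $g$ into $\cH_\sigma(\Sigma)$, for every continuous $\kappa\ge0$ that vanishes on $[0,\la']$.

On $[\la',\La]$ write $gp_m=e^{\Theta(m)j(m)}$ as in \eqref{ell}. From $2\cos(\Theta/2)=\tr g+mc$ we get $\partial_m\Theta>0$. Let $\nu\ge0$ be continuous and vanish on $[0,\la']$. Formula \eqref{ell} gives, as $N\to\infty$,
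\[
(gp_{m+\nu/N})^{\pm N}(gp_m)^{\mp N}\longrightarrow\exp\big(\pm\nu\,\partial_m\Theta\;j(m)\big)
\]
uniformly on $[\la',\La]$. On $[0,\la']$ the left side is the identity. Since $j(m)$ is a positive multiple of $u_0$, Lemma \ref{sector} proves the claim.

\emph{Step 2.} Put $\mu=(1-1/r)/c$, with $\mu=0$ on $[0,\la']$, and consider
\begin{equation}\label{flow}
\dot g=\mu\,g[E,g],\qquad 0\le t\le1 .
\end{equation}
This flow preserves the determinant and the trace. On the first column it reads $(\dot a,\dot c)=\mu c\,(a,c)$, so that column is multiplied by $1/(1-\mu ct)$, with $c$ taken at time $0$. The solution therefore exists on $[0,1]$ and ends at the required function.

Choose a constant $m_0>0$ so small that $gp_{m_0}$ is elliptic for $\la\in[\la',\La]$ and for all $g$ near this solution. Take an admissible $m$ equal to $m_0$ on $[\la',\La]$. There $[u_0,g]=m_0\,g[E,g]$. So conjugation by $\exp(\delta\mu u_0/m_0)$ has the form
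\[
g\longmapsto g+\delta\mu\,g[E,g]+O(\delta^2).
\]
By Step 1 it takes elements of $\cH_\sigma(\Sigma)$ near the solution into $\cH_\sigma(\Sigma)$. Lemma \ref{euler} finishes the proof.
\end{proof}

\begin{prop}\label{mobile}
Let $g_0$ and $g_1$ be positive elliptic, with equal traces and positive upper left entries, and let $g_0=g_1$ near $\la=0$. If $g_0\in\cH_\sigma(\Sigma)$, then $g_1\in\cH_\sigma(\Sigma)$.
\end{prop}

\begin{proof}
Let the common trace be $2C$, and let $g_0=g_1$ on $[0,\la']$, where $\la'>0$. A matrix of trace $2C$ and determinant $1$ satisfies
\[
\Big(-\frac ca\Big)\frac ba=G(a):=a^{-2}-2Ca^{-1}+1 .
\]
For $\la>0$ the function $G$ is positive, decreases strictly on $(0,1]$, and tends to $\infty$ as $a\to0$. A column move from Lemma \ref{slide} changes $a$ freely and keeps $c/a$. A row move from $a=x$ to $a=x'$ keeps $b/a$, so it multiplies $c/a$ by $G(x')/G(x)$.

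We must multiply $c/a$ by $\varrho=(c_1/a_1)/(c_0/a_0)$, a continuous positive function that equals $1$ on $(0,\la']$. Choose a constant $x_0\in(0,1)$ so small that $\varrho\,G(x_0)>G(1)$ on $[\la',\La]$. Choose a continuous $x(\la)>0$ that equals $a_0$ near $0$ and $x_0$ on $[\la',\La]$. Put $x'=x$ on $[0,\la']$. On $[\la',\La]$ let $x'\in(0,1)$ solve $G(x')=\varrho\,G(x_0)$. Then $x'$ is continuous.

Make a column move to $a=x$, a row move to $a=x'$, and a column move to $a=a_1$. Each move is trivial near $\la=0$, and the result is $g_1$.
\end{proof}

We can now prove the main theorem.

\begin{thm}\label{trace}
Let $\A>0$ and $F:(0,\infty)\to\R$. The following are equivalent.
\begin{enumerate}
\item There are Jordan tracks $\Ga_n$ of area $\A$ such that $\Delta_{\Ga_n}\to F$ uniformly on $[R_0,\infty)$ for every $R_0>0$.
\item $F$ is continuous, $F(R)\to1$ as $R\to\infty$, and
\[
F(R)\le\cos\min\Big\{\pi,\frac\A{2R^2}\Big\}\qquad\text{for all }R>0 .
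\]
\end{enumerate}
When these hold, the tracks $\Ga_n$ can be taken real-analytic.
\end{thm}

\begin{proof}
Proposition \ref{necessary} shows that (1) implies (2). Assume (2). Fix $R_0>0$ and $\eps>0$, put $\La=2/R_0$, and regard $F$ as a continuous function of $\la\in I$ with value $1$ at $\la=0$.

\emph{Step 1: the trace of a symmetric arrangement.}
Take a stalked domain in $\Sigma$ with holonomy $g$, and rotate it through the multiples of $\psi$. The $k$ copies meet only at the origin. The boundary of a thin regular neighbourhood of their union is a simple polygon. As the neighbourhood shrinks, its area tends to $k$ times the area of the disc. Its transport tends to
\[
\big(\Omega^{k-1}g\,\Omega^{-(k-1)}\big)\cdots\big(\Omega g\Omega^{-1}\big)g=-(\Omega^{-1}g)^k,
\]
where $\Omega=e^{\psi j_o}$ and $\Omega^k=-\mathrm{Id}$. The limiting half-trace is $-\mathsf T_k(\eta)$, where $\eta=\frac12\tr(\Omega^{-1}g)$ and $\mathsf T_k$ is the Chebyshev polynomial.

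Suppose that $g$ has angle $\theta\in(0,\pi)$ and centre $e^{i\beta}$, where
\begin{equation}\label{range}
\tfrac12\max\{\theta,\psi\}<\beta<\pi .
\end{equation}
By \eqref{ell} its upper left entry is $\sin(\beta-\theta/2)/\sin\beta$, which is positive. By \eqref{cosh},
\[
\eta=\cos\frac\theta2\cos\frac\psi2+\sin\frac\theta2\sin\frac\psi2\,\cosh\operatorname{dist}(o,e^{i\beta}).
\]
So $\eta$ increases strictly to $\infty$ as $\beta$ runs through \eqref{range}. If $\theta\le\psi$, its value at the left end is $\cos((\psi-\theta)/2)$. If $\theta\ge\psi$, that value is $1$, because at $\beta=\theta/2$
\[
g=\mat01{-1}{2\cos(\theta/2)},\qquad \Omega^{-1}=\mat{2\cos(\psi/2)}{-1}10 .
\]
The polynomial $\mathsf T_k$ increases strictly on $[\cos(\psi/2),\infty)$. Hence $\mathsf D(\theta,\beta):=-\mathsf T_k(\eta)$ is continuous, and as $\beta$ runs through \eqref{range},
\begin{equation}\label{onto}
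\mathsf D(\theta,\beta)\ \text{ decreases strictly from }\ \cos\min\{\pi,k\theta/2\}\ \text{ to }\ -\infty .
\end{equation}

\emph{Step 2: the initial domain.}
Put $\sigma=\A/k$. Place a square of area $\sigma$ in $\Sigma$ with a diagonal on the bisector. Join its nearest vertex to the origin by a straight stalk of length $L$, where $L$ is large. Let $g_0$ be the holonomy. By \eqref{square} its angle is $\theta=\sigma\la^2(1+O(\sqrt\sigma))$, and $\theta$ does not depend on $L$. Fix $k$ so large that $0<\theta<\pi$ on $(0,\La]$ and $|k\theta-\A\la^2|<\eps$ on $I$.

By symmetry the centre of $g_0$ is a point $e^{i\beta_0(\la)}$. It lies at distance $\la(L+O(\sqrt\sigma))$ from $o$, in the direction of increasing $\beta$. Near $\la=0$ we have $\theta<\psi$, so $\beta_0$ satisfies \eqref{range} there. On the rest of $I$ we can make $\beta_0>\pi/2$ by increasing $L$. Thus $\beta_0$ satisfies \eqref{range} on all of $(0,\La]$. Note that $\mathsf D(\theta,\beta_0)\to1$ as $\la\to0$, since $g_0(0)=\mathrm{Id}$.

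\emph{Step 3: moving the centre.}
Let
\[
\tilde F=\min\big\{F,\ \cos\min\{\pi,k\theta/2\}\big\}-\eps .
\]
By (2), $|\tilde F-F|\le2\eps$ on $I$. By \eqref{onto} there is a continuous $\beta_*$ on $(0,\La]$ that satisfies \eqref{range} and $\mathsf D(\theta,\beta_*)=\tilde F$.

Choose $\la_1>0$ so that $F$ and $\mathsf D(\theta,\beta_0)$ are within $\eps$ of $1$ on $(0,\la_1]$. Let $\chi:I\to[0,1]$ be continuous, equal to $0$ near $0$ and to $1$ on $[\la_1,\La]$. Put $\beta_1=(1-\chi)\beta_0+\chi\beta_*$, which satisfies \eqref{range}. Let $g_1$ have angle $\theta$ and centre $e^{i\beta_1}$. Proposition \ref{mobile} gives $g_1\in\cH_\sigma(\Sigma)$.

On $[\la_1,\La]$ we have $\mathsf D(\theta,\beta_1)=\tilde F$. On $(0,\la_1]$ the value $\mathsf D(\theta,\beta_1)$ lies between $\tilde F$ and $\mathsf D(\theta,\beta_0)$, by \eqref{onto}. So it is within $2\eps$ of $F$ everywhere. Approximate $g_1$ by the holonomy of a stalked domain in $\Sigma$ with disc of area $\sigma$, and apply Step 1. We obtain a simple polygon whose area is as close to $\A$ as we like and whose half-trace is within $3\eps$ of $F$ on $I$.

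\emph{Step 4: smoothing.}
Round the corners, and approximate the resulting curve in $C^1$ by a trigonometric polynomial. This gives a real-analytic Jordan track $\Ga$ with the same properties and with $4\eps$ in place of $3\eps$. Dilate it by a factor $v$ near $1$ so that its area is exactly $\A$. By \eqref{linear}, $\Delta_{v\Ga}(R)=\Delta_\Ga(R/v)$. Since $F$ is uniformly continuous on $I$, we can arrange that $|\Delta_{v\Ga}-F|<5\eps$ on $[R_0,\infty)$. Taking $R_0=\eps=1/n$ gives (1).
\end{proof}

\begin{thm}\label{rot}
Let $\A>0$. A function $f:(0,\infty)\to\R$ is a uniform limit on $(0,\infty)$ of rotation number functions of Jordan tracks of area $\A$ if and only if it is continuous, tends to $0$ as $R\to\infty$, and satisfies
\[
\min\Big\{1,\frac\A{2\pi R^2}\Big\}\le f(R)\le1\qquad\text{for all }R>0 .
\]
The tracks can be taken real-analytic.
\end{thm}

\begin{proof}
Necessity follows from Proposition \ref{necessary}. Conversely, $F=\cos\pi f$ satisfies condition (2) of Theorem \ref{trace}; let $\Ga_n$ be the tracks given by that theorem. Put $R_0=\sqrt{\A/2\pi}$. On $(0,R_0]$ both $\rho_{\Ga_n}$ and $f$ equal $1$. On $[R_0,\infty)$ the convergence is uniform, because by \eqref{rhoDelta} the rotation number is a uniformly continuous function of the half-trace.
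\end{proof}

\begin{cor}\label{plateaus}
Let $0<R_1<\dots<R_{2n+1}$, and let $\eps>0$ be smaller than $R_1$ and than half of each gap. There is a real-analytic Jordan track $\Ga$ such that $\rho_\Ga=1$ on
\[
(0,R_1-\eps]\cup[R_2+\eps,R_3-\eps]\cup\dots\cup[R_{2n}+\eps,R_{2n+1}-\eps],
\]
with hyperbolic monodromy on the last $n$ of these intervals and at $R_1-\eps$, and with elliptic monodromy on
\[
[R_1+\eps,R_2-\eps]\cup\dots\cup[R_{2n-1}+\eps,R_{2n}-\eps]\cup[R_{2n+1}+\eps,\infty).
\]
In particular, among Jordan tracks the number of plateaus and the ratio $\overline R(\Ga)/\underline R(\Ga)$ are both unbounded.
\end{cor}

\begin{proof}
Take $\A<\pi(R_1-\eps)^2$. Choose $F$ as in Theorem \ref{trace}(2), equal to $-2$ on the first set and to $\cos(\A/(2R^2))>0$ on the second. Approximate $F$ within $1/2$ on $[\sqrt{\A/2\pi},\infty)$, and use Proposition \ref{necessary}.
\end{proof}

When the monodromy is hyperbolic there are two closed rear tracks. Let $\mathcal L_\Ga(R)$ be the absolute value of their signed length, which is the net distance rolled by the rear wheel. By \cite[\S3]{FLT13}, the multipliers of the monodromy at its fixed points are $e^{\pm\mathcal L_\Ga/R}$, so $|\Delta_\Ga|=\cosh(\mathcal L_\Ga/2R)$. For a circle, $\mathcal L_\Ga^2=4\pi(\A-\pi R^2)$. No inequality of this kind holds for general Jordan tracks.

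\begin{cor}\label{rear}
Let $\A>0$ and $\eps>0$, and let $\mathcal L$ be a positive continuous function on a compact interval $[R_1,R_2]\subset(0,\infty)$. There is a real-analytic Jordan track of area $\A$ whose monodromy is hyperbolic on $[R_1,R_2]$ and satisfies $|\mathcal L_\Ga-\mathcal L|<\eps$ there. In particular, at a fixed bicycle length, Jordan tracks of arbitrarily large area can have closed rear tracks of arbitrarily small signed length.
\end{cor}

\begin{proof}
The function $-\cosh(\mathcal L/2R)$ is less than $-1$, so it extends to a function $F$ as in Theorem \ref{trace}(2).
\end{proof}

\begin{rmk}
Theorems \ref{trace} and \ref{rot} describe closures. They do not say which analytic functions are exactly equal to some $\Delta_\Ga$, and they give no bound on the perimeters of the approximating tracks. In Corollary \ref{plateaus}, further plateaus within $\eps$ of the points $R_j$ are not excluded.
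\end{rmk}

\appendix
\section{Two approximation lemmas}

\begin{lem}\label{cont}
Let $\Ga_n,\Ga:[0,1]\to\R^2$ be Lipschitz paths of bounded length, with $\Ga_n\to\Ga$ uniformly. Then their transports converge uniformly on $I$.
\end{lem}

\begin{proof}
Let $M_n$ and $M$ solve \eqref{linear} for $\Ga_n$ and $\Ga$. Then
\[
M(1)^{-1}M_n(1)-\mathrm{Id}=-\la\int_0^1M^{-1}A(\Ga_n'-\Ga')M_n\,dt .
\]
By Gronwall's inequality, the norms and total variations of $M^{-1}$ and $M_n$ are bounded in terms of $\La$ and the lengths. Integration by parts bounds the right side by a constant times $\sup|\Ga_n-\Ga|$.
\end{proof}

\begin{lem}\label{euler}
Let $\cH\subset C(I,SL_2(\R))$ be closed. Let $g(t,\la)$, $0\le t\le\tau$, solve $\dot g=\Psi(\la,g)$ with $g(0,\cdot)\in\cH$, where $\Psi$ is continuous and is locally Lipschitz in $g$, uniformly in $\la$. Suppose that for small $\delta$ there are maps
\[
\Phi_\delta(\la,g)=g+\delta\Psi(\la,g)+O(\delta^2),
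\]
with the error uniform near the solution, that take elements of $\cH$ near the solution into $\cH$. Then $g(\tau,\cdot)\in\cH$.
\end{lem}

\begin{proof}
The solution is continuous on the compact set $[0,\tau]\times I$. Take $\delta=\tau/n$. Let $e_l$ be the uniform distance between $g(l\delta,\cdot)$ and the $l$th iterate of $\Phi_\delta$ applied to $g(0,\cdot)$. While the iterates stay near the solution, $e_{l+1}\le(1+C\delta)e_l+C\delta^2$. Hence $e_l=O(\delta)$ for all $l\le n$. So the iterates stay in $\cH$, and the last one tends to $g(\tau,\cdot)$ as $n\to\infty$.
\end{proof}

\end{document}
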